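\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}

\newcommand\QQ{{\mathbb Q}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\FF{{\mathbb F}}
\newcommand\PP{{\mathbb P}}
\newcommand\Ql{{\mathbb Q}_\ell}
\newcommand\CB{{\mathcal B}}
\newcommand\CC{{\mathcal C}}
\newcommand\CJ{{\mathcal J}}
\newcommand\CR{{\mathcal R}}
\newcommand\Dyn{{\mathcal D}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fu{{\mathfrak u}}
\newcommand\tV{\widetilde V}
\newcommand\tY{\widetilde Y}
\newcommand\nat[1]{\mathbf{#1}}
\renewcommand\bar{\overline}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
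\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{exmp}[equation]{Example}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Unipotent conjugacy without Green functions]
{Unipotent conjugacy in finite groups of Lie type without Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group with connected centre over a finite
field $\FF_q$ of good characteristic, with Frobenius morphism $F$, and let $U$
be the unipotent radical of an $F$-stable parabolic subgroup. Goodwin and
R\"ohrle showed that the number of $U^F$-conjugacy classes in $G^F$ is an
integral polynomial in $q$, two polynomials being allowed when $E_8$ is
involved. We give a proof that uses no Green functions, no Springer
representations and no split elements. A nilpotent orbit with abelian
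component group contributes a graded trace on a quotient of a coinvariant
algebra. The twelve remaining orbits are treated together, using the list of
quadratic fields that ramify only at $2$ or only at $3$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\U_n(q)$ for the group of upper unitriangular matrices in $\GL_n(q)$.
The question whether its class number is a polynomial in $q$ goes back to
G.~Higman \cite{higman}. J.~Alperin \cite{alperin} found that the orbits of
$\U_n(q)$ on the whole of $\GL_n(q)$ are counted by a polynomial, and asked how
far this extends. S.~M.~Goodwin and G.~R\"ohrle gave the answer in
\cite[Thm.~4.5]{GR}. Suppose that $G$ is a connected reductive group with
connected centre over $\FF_q$, in good characteristic, that $F$ is its
Frobenius morphism, and that $U$ is the unipotent radical of an $F$-stable
parabolic subgroup. Then the number $k(U^F,G^F)$ of $U^F$-conjugacy classes in
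$G^F$ is a polynomial in $q$ with integer coefficients; the polynomial may
depend on $q$ modulo $3$ if $G$ has a component of type $E_8$. This paper gives
a new proof of that result, which is stated in full as Theorem \ref{thm:main}.

The proof in \cite{GR} expresses $k(U^F,G^F)$ through Deligne--Lusztig
characters and then quotes the polynomiality of Green functions from
\cite{shoji}. Behind that quotation lie the geometric interpretation of Green
functions, the Springer correspondence, the Lusztig--Shoji algorithm, and the
existence of split unipotent elements. The last of these fixes certain signs,
and was verified type by type, in types $E_n$ by W.~M.~Beynon and
N.~Spaltenstein \cite{BS}; see \cite{geck} and \cite{luebeck} for recent
accounts. A second argument, based on \cite{springer} and \cite{BM}, shows that
the coefficients are integers. For $\GL_n$ there is an elementary argument in
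the appendix of \cite{GR}, but we know of no other proof for general $G$.

None of this theory is used here. From Lie theory we take only Springer's map
from unipotent to nilpotent elements and the classification of nilpotent
orbits with their component groups. Otherwise we rely on general theorems of
algebraic geometry and number theory. The saving comes from adding up the
rational orbits inside a geometric orbit \emph{before} computing anything. When
the component group is abelian, only its invariants survive in the sum, and no
signs arise. The coefficients are visibly integers. On the other hand, we do
not recover the class-by-class result \cite[Thm.~3.10]{GR}, which is the
intermediate step that we bypass.

\medskip

The paper is organized as follows. Section \ref{S:prelim} lists the facts about
nilpotent orbits that we quote, and proves a lemma on weights. In Section
\ref{S:hess} we count points on certain smooth projective varieties $Y_e$,
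summed over the rational forms of a nilpotent element $e$. For abelian
component groups, Proposition \ref{p:abelian} gives a closed formula; this is
all that classical groups require. Twelve orbits have a non-abelian component
group $S_n$. In \S\ref{s:covers} we realize it as the permutation group of $n$
points in a projective space, by a construction that works over $\ZZ$, or over
$\ZZ[1/3]$ for the orbit $E_8(b_6)$. This bounds the ramification of a Galois
representation, and Proposition \ref{p:nonabelian} follows. In Section
\ref{S:main} a count with the Bruhat decomposition completes the proof.

Several of the ingredients are borrowed. The varieties $Y_e$ are those of
C.~De~Concini, G.~Lusztig and C.~Procesi \cite{DLP}. Lemma \ref{l:count}
combines the use of Burnside's formula in \cite{alperin} and \cite{GR} with a
point-counting form of the decomposition of Springer fibres in \cite{DLP}. The
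description of invariant cohomology by an Euler class, used in Proposition
\ref{p:abelian}, appears for other Hessenberg varieties in \cite{OY} and
\cite{AHMMS}. The sets of three, four and five points in \S\ref{s:covers} are
familiar from the parameterization of fields and rings of small degree, see
\cite{WY}, \cite{KY} and \cite{bhargava}. In \S\ref{s:nonabelian}, the fibre
product plays the part of the orthogonality relations for Green functions, and
the passage from Frobenius eigenvalues and ramification to a Galois
representation is in the spirit of \cite{BE}.

\smallskip

For background we refer to \cite{carter} and \cite{DM} on finite groups of Lie
type, and to \cite{jantzen} on nilpotent orbits.

\section{Preliminaries} \label{S:prelim}

\subsection{Notation and axiomatic setup} \label{s:setup}

We let $q$ vary as in \cite[\S2.2]{GR}. Fix $\Delta=(\Psi,\Pi,F_0,J)$. Here
$\Psi=(X,\Phi,\check X,\check\Phi)$ is a root datum with base $\Pi$, the map
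$F_0\colon X\to X$ is an automorphism of finite order of $\Psi$ preserving
$\Pi$, and $J\subseteq\Pi$ is $F_0$-stable. Each prime power $q$ then gives a
connected reductive group $G$ over $\bar\FF_q$, a Frobenius morphism $F$ acting
on $X$ as $qF_0$, and $F$-stable subgroups $T\subseteq B\subseteq P=P_J$: a
maximal torus, a Borel subgroup and a parabolic subgroup. Let $U$ be the
unipotent radical of $P$, let $\fg$ and $\fu$ be the Lie algebras of $G$ and
$U$, and let $W$ be the Weyl group, with length function $l$. We write $gx$ for
the adjoint action of $g\in G$ on $x\in\fg$.

\emph{Throughout, $q$ ranges over the powers of all good primes for $\Phi$.} A
function of $q$ is called \emph{polynomial} if it is given by one element of
$\ZZ[z]$. Cohomology is $\ell$-adic cohomology with coefficients in $\Ql$, taken
over an algebraically closed field of characteristic different from $\ell$.

\subsection{On nilpotent orbits} \label{s:orbits}

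From here until \S\ref{s:main}, the group $G$ is simple and adjoint. It comes
from a Chevalley group scheme over $\ZZ$, and $F=\tau F_q$, where $F_q$ is the
split Frobenius morphism and $\tau$ is the graph automorphism given by $F_0$.
Note that $\tau$ is defined over $\ZZ$.

Let $\Dyn$ be the finite set of weighted Dynkin diagrams of $\Phi$, regarded as
dominant cocharacters of $T$. Each $\lambda\in\Dyn$ defines a grading
$\fg=\bigoplus\fg_i$ and a parabolic subgroup $Q=NM\supseteq B$, where $M$ is
the centralizer of $\lambda$ and $N$ is the unipotent radical. Put $V=\fg_2$ and
$\fg_{>2}=\bigoplus_{i>2}\fg_i$. We quote three standard facts. The last two hold
over every algebraically closed field of good or zero characteristic.

\begin{enumerate}
\item[(N1)] There is a $G$-equivariant bijection from the unipotent elements of
$G$ to the nilpotent elements of $\fg$ which commutes with $F$ and maps $U$ onto
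$\fu$.

\item[(N2)] The group $M$ has an open orbit $V^\circ$ in $V$, and
$\lambda\mapsto GV^\circ$ is a bijection from $\Dyn$ to the set of nilpotent
orbits. For $e\in V^\circ$ we have $[\fg_i,e]=\fg_{i+2}$ for all $i\ge0$, and
$C_G(e)=C_N(e)\rtimes C_M(e)$ with $C_N(e)$ connected.

\item[(N3)] The component group $A=C_M(e)/C_M(e)^\circ$ depends only on
$\lambda$. It is abelian except in the twelve cases of Table \ref{tab}, where it
is the symmetric group $S_n$. An abelian $A$ has order at most $2$ in types
$A_r$ and $D_4$ and in the exceptional types.
\end{enumerate}

For (N1) see \cite[III, 3.12]{SS}. The map constructed there is an equivariant
morphism. It sends $U$ into $\fu$ because these are the sets contracted to $1$
and $0$ by one cocharacter, and onto $\fu$ by counting points. For (N2) see
\cite[\S2]{premet} and \cite[\S5]{jantzen}. For (N3) see \cite{premet} or
\cite{MS}, together with the tables in \cite[\S13.1]{carter}. Where these
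sources work with the simply connected group or with $\GL_n$, one passes to $G$
by the central quotient map, which is bijective on unipotent and on nilpotent
elements.

The orbit $GV^\circ$ is $F$-stable precisely when $\lambda$ lies in the set
$\Dyn^\tau$ of $\tau$-fixed diagrams. For such $\lambda$, let $\CR_\lambda$ be a set
of representatives of the $M^F$-orbits in $(V^\circ)^F$, and let
$e\in\CR_\lambda$. We record three consequences.

\begin{enumerate}
\item[(a)] \emph{The set $\CR_\lambda$ also represents the $G^F$-orbits in
$(GV^\circ)^F$.} Indeed, $C_M(e)$ and $C_G(e)$ have the same component group, so
this follows from Lang's theorem.

\item[(b)] \emph{The group $N^F$ is transitive on $e+\fg_{>2}^F$.} The orbit $Ne$
is open in $e+\fg_{>2}$ by (N2), and closed because $N$ is unipotent. As $C_N(e)$
is connected, Lang's theorem applies.

\item[(c)] \emph{If $A$ is abelian, then $F$ acts trivially on $A$.} This is clear
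if $|A|\le2$. In the other cases $F$ comes from an orthogonal or symplectic form
over $\FF_q$. Then $A$ is a subquotient of the component group of a product of
orthogonal and symplectic groups, one for each size of Jordan block
\cite[\S3]{jantzen}. Each factor is $F$-stable and has at most two components.
\end{enumerate}

\subsection{A standard lemma}

The following is a form of Deligne's theorem of the fixed part. We give the
proof, since we need to allow a singular total space.

\begin{lem} \label{l:weights}
Let $V$ be an affine space of dimension $d$ over $\bar\FF_p$, and let
$f\colon Z\to V$ be a proper morphism which is smooth over an open
neighbourhood $V^\circ$ of a point $e$. Then the Gysin map of the fibre $Z_e$
induces an injection on monodromy coinvariants,
\[
H^i(Z_e)_{\pi_1(V^\circ)}(-d)\hookrightarrow H_c^{i+2d}(Z).
\]
If $Z$ is smooth and irreducible, then the restriction map $H^*(Z)\to H^*(Z_e)$
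has image $H^*(Z_e)^{\pi_1(V^\circ)}$.
\end{lem}

\begin{proof}
Choose a finite field of definition, and consider the spectral sequence
\[
E_2^{a,b}=H^a_c(V,R^bf_*\Ql)\Longrightarrow H_c^{a+b}(Z).
\]
The term $E_2^{2d,i}=H^{2d}_c(V^\circ,R^if_*\Ql)$ is the space of coinvariants in
the statement, and the map in question is the edge map. This term is pure of
weight $i+2d$, because $Z_e$ is smooth and proper \cite[3.3.9]{deligne}. Every
$E_2^{a,b}$ has weights at most $a+b$, by \cite[3.3.1]{deligne}. The
differentials arriving at position $(2d,i)$ start in total degree $i+2d-1$, so
they vanish, and the edge map is injective. The last assertion is the
Poincar\'e dual of the first.
\end{proof}

\section{Rational points of Hessenberg varieties} \label{S:hess}

\subsection{The varieties $Y_e$} \label{s:Y}

Fix $\lambda\in\Dyn^\tau$. Put $B_M=B\cap M$ and $\CB=M/B_M$, and let $W_M$ be
the Weyl group of $M$. Fix a $\tau$-stable set of roots of $V$ which is closed
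under adding positive roots of $M$ whenever the sum is a root. The
corresponding root spaces span a $B_M$-stable subspace $K$ of $V$. Define
\[
Y=\{(x,mB_M)\in V\times\CB \mid x\in mK\},
\]
and let $Y_x$ be the fibre over $x$ of the projection $\pi\colon Y\to V$. The
subject of this section is the following function of $q$:
\[
s(\lambda,K)=\sum_{e\in\CR_\lambda}|Y_e^F|.
\]

The variety $Y$ is a vector bundle over $\CB$, and $\pi$ is proper and
$M$-equivariant. Above $e\in V^\circ$, the image of the differential of $\pi$
contains $[\fg_0,e]=V$. So $\pi$ is smooth over $V^\circ$, and $Y_e$ is either
empty or smooth of pure codimension $\dim V/K$ in $\CB$. By equivariance the
family becomes a product over $M/C_M(e)^\circ$, which is a connected Galois
covering of $V^\circ=M/C_M(e)$ with group $A$. Thus the monodromy on $H^*(Y_e)$
is the natural action of $A$.

\subsection{Abelian component groups}

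Let $\CC$ be the coinvariant algebra of $W_M$, that is, the symmetric algebra of
$X\otimes\QQ$ modulo the ideal generated by the $W_M$-invariants of positive
degree. Let $\epsilon\in\CC$ be the product of the roots of $V/K$. Since $F_0$
fixes $\epsilon$, it acts on the graded algebra $\CC/\Ann(\epsilon)$. None of
this depends on $q$.

\begin{prop} \label{p:abelian}
If $A$ is abelian, then
\[
s(\lambda,K)=|A|\sum_{i\ge0}\tr\bigl(F_0,(\CC/\Ann(\epsilon))_i\bigr)\,q^i .
\]
In particular, $s(\lambda,K)$ is polynomial.
\end{prop}

\begin{proof}
Take $e\in\CR_\lambda$. By \S\ref{s:orbits}(c) and Lang's theorem, the
$M^F$-orbits in $(V^\circ)^F$ are obtained by twisting $e$ by the elements
$a\in A$, each orbit arising once. The twist replaces the action of $F$ on
$H^*(Y_e)$ by that of $aF$. Summing the trace formula over $a$ gives
\[
s(\lambda,K)=|A|\sum_i(-1)^i\tr\bigl(F,H^i(Y_e)^A\bigr).
\]
By Borel's description of the cohomology of a flag variety,
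$H^*(Y)=H^*(\CB)=\CC\otimes\Ql$. Here $\CC_i$ lies in degree $2i$, and $F$ acts on
it as $q^iF_0$. By Lemma \ref{l:weights}, this algebra maps onto $H^*(Y_e)^A$. It
remains to find the kernel.

The variety $Y_e$ is the zero scheme of the transversal section of
$M\times^{B_M}(V/K)$ defined by $e$. Its class in $H^*(\CB)$ is therefore the top
Chern class $\pm\epsilon$, and
\[
\int_{Y_e}xy=\pm\int_{\CB}xy\epsilon\qquad\text{for all }x,y\in H^*(\CB).
\]
The Poincar\'e pairing is non-degenerate on both $H^*(Y_e)^A$ and $H^*(\CB)$.
Hence $x$ restricts to zero if and only if $x\epsilon=0$, and the formula
follows. The traces are integers, being traces of rational matrices of finite
order.
\end{proof}

\subsection{Coverings for the non-abelian component groups} \label{s:covers}

In Table \ref{tab}, the $\omega_i$ are the fundamental coweights in Bourbaki's
numbering. The columns for $M$ and $V$ are read off from the roots of
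$\lambda$-weight $0$ and $2$. A bold number stands for a minimal non-trivial
module of that dimension for a simple factor of $M$, a prime marks a second
factor of the same type, and $\nat1$ is the trivial module. The centre of $M$
acts by scalars on each summand.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|l|c|}
\hline
$G$ & Orbit & $\lambda$ & $M$ & $V$ & $n$\\
\hline\hline
$G_2$ & $G_2(a_1)$ & $2\omega_2$ & $A_1$ & $S^3\nat2$ & 3\\
\hline
$F_4$ & $F_4(a_3)$ & $2\omega_2$ & $A_1A_2$ & $\nat2\otimes S^2\nat3$ & 4\\
\hline
$E_6$ & $D_4(a_1)$ & $2\omega_4$ & $A_1A_2^2$
  & $\nat2\otimes\nat3\otimes\nat3'$ & 3\\
$E_7$ & $D_4(a_1)$ & $2\omega_3$ & $A_1A_5$
  & $\nat2\otimes\Lambda^2\nat6$ & 3\\
$E_7$ & $E_7(a_5)$ & $2\omega_4+2\omega_7$ & $A_1A_2^2$
  & $(\nat2\otimes\nat3\otimes\nat3')\oplus(\nat3')^*$ & 3\\
$E_8$ & $D_4(a_1)$ & $2\omega_7$ & $A_1E_6$
  & $\nat2\otimes\nat{27}$ & 3\\
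$E_8$ & $D_4(a_1)+A_1$ & $\omega_2+\omega_7$ & $A_1A_5$
  & $(\nat2\otimes\Lambda^2\nat6)\oplus\nat1$ & 3\\
$E_8$ & $E_7(a_5)$ & $\omega_4+\omega_6$ & $A_1^2A_2^2$
  & $(\nat2\otimes\nat3\otimes\nat3')\oplus\nat3^*$ & 3\\
$E_8$ & $E_8(a_6)$ & $2\omega_4+2\omega_7$ & $A_1^2A_2^2$
  & $(\nat2\otimes\nat3\otimes\nat3')\oplus(\nat2'\otimes(\nat3')^*)$ & 3\\
$E_8$ & $E_8(b_5)$ & $2\omega_4+2\omega_7+2\omega_8$ & $A_1A_2^2$
  & $(\nat2\otimes\nat3\otimes\nat3')\oplus(\nat3')^*\oplus\nat1$ & 3\\
\hline
$E_8$ & $E_8(a_7)$ & $2\omega_5$ & $A_3A_4$
  & $\nat4\otimes\Lambda^2\nat5$ & 5\\
\hline
$E_8$ & $E_8(b_6)$ & $2\omega_4+2\omega_8$ & $A_1A_2A_3$
  & $(\nat2\otimes\nat3\otimes\nat4)\oplus\nat4^*$ & 3\\
\hline
\end{tabular}
\medskip
\caption{The orbits with non-abelian component group $S_n$.} \label{tab}
\end{table}

Let $\lambda$ be in the table. Put $R=\ZZ[1/3]$ for $E_8(b_6)$ and $R=\ZZ$
otherwise. We regard $M$ as a group scheme over $R$ and give $V$ the $R$-form
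shown in the table, where $S^3$ and $S^2$ mean forms with arbitrary coefficients
in $R$. In types $E_r$ this is the Chevalley lattice, since the summands are
minuscule. In types $G_2$ and $F_4$ the two lattices agree once $6$ is inverted,
so nothing changes in good characteristic. Now $K$ and $Y$ are defined over $R$,
the scheme $Y$ is smooth over $R$, and $\pi$ is proper.

\begin{lem} \label{l:cover}
There are an open subscheme $V'\subseteq V$ and a finite \'etale covering
$E\to V'$ of degree $n$, both compatible with the actions of $M$ and $\tau$, with
the following properties.
\begin{itemize}
\item[(i)] The scheme $V'$ has a non-empty fibre at every prime of $R$, good or
bad, and $V'_\QQ=V^\circ_\QQ$.
\item[(ii)] Over an algebraically closed field of good or zero characteristic we
have $V^\circ\subseteq V'$, and $A\to\Sym(E_e)$ is an isomorphism for
$e\in V^\circ$.
\end{itemize}
\end{lem}

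\begin{proof}
We specify a projective space $\PP$ over $R$, a subscheme $\Sigma\subseteq\PP$
of degree $n$, and, for $v$ in an open subset of $V$, a linear subspace
$L_v\subseteq\PP$ of dimension complementary to that of $\Sigma$. There is one
recipe for each block of the table.

\begin{enumerate}
\item A non-zero binary cubic form $v$ defines a plane $L_v$ in the ambient space
of the twisted cubic $\Sigma\subseteq\PP^3$.

\item An independent pair $v$ of ternary quadratic forms defines a subspace $L_v$
of codimension $2$ in the ambient space of the Veronese surface
$\Sigma\subseteq\PP^5$.

\item The first summand of $V$ is $\nat2\otimes\CJ$, where $\CJ$ is
$\nat3\otimes\nat3'$, $\Lambda^2\nat6$ or $\nat{27}$. Let
$\Sigma\subseteq\PP(\CJ)$ be the hypersurface given by the determinant, the
Pfaffian or Cartan's cubic form, respectively. The last two restrict to the
$3\times3$ determinant on a subspace, so all three are irreducible over every
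field. If the first component of $v$ has rank $2$, it spans a line
$L_v\subseteq\PP(\CJ)$.

\item Let $\Sigma=\Gr(2,5)\subseteq\PP(\Lambda^2\nat5)$, of codimension $3$ and
degree $5$. An element $v$ of rank $4$ spans a subspace $L_v$ of dimension $3$.

\item Write $v=(t,\xi)$, with $t$ a pencil of linear maps $\nat4^*\to\nat3$ and
$\xi\in\nat4^*$. The signed maximal minors of $t$ define a linear map from
$\nat4$ to the space of binary cubic forms. We require it to be invertible, as
it is in every characteristic for
\[
t=\begin{pmatrix}x&y&0&0\\0&x&y&0\\0&0&x&y\end{pmatrix}.
\]
Then $\xi\neq0$ defines a plane $L_v$ in the projective space $\PP$ of binary
cubic forms. Let $\Sigma$ be the curve of cubes $(ax+by)^3$. It is parameterized
by $(a^3:3a^2b:3ab^2:b^3)$, so it is a twisted cubic over $R=\ZZ[1/3]$.
\end{enumerate}

In each case $\Sigma$ is flat over $R$ with geometrically integral fibres of
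degree $n$. The map $v\mapsto L_v$ is a locally trivial fibration onto the whole
Grassmannian, with irreducible fibres. The construction is $M$-equivariant. The
automorphism $\tau$ can be non-trivial only in type $E_6$. There it centralizes
the factor $\SL_2$ and normalizes $\SL_3\times\SL_3$, so it acts through $\CJ$ and
preserves the determinant up to sign. Hence the construction is
$\tau$-equivariant too.

Let $E=\{(v,x)\mid x\in\Sigma\cap L_v\}$, which is proper over the domain of
$v\mapsto L_v$. By Bertini's theorem, in any characteristic a general $L_v$ meets
$\Sigma$ transversally in $n$ smooth points. By the Jacobian criterion the
morphism of $R$-schemes $E\to V$ is \'etale above such a $v$. So the largest open
subscheme over which $E$ is finite \'etale of degree $n$ meets every fibre of
$V$. Remove from it the closure of $V_\QQ\setminus V^\circ_\QQ$, call the result
$V'$, and restrict $E$ to $V'$. The closure removed is stable under $M$ and
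$\tau$. It contains no fibre, since it lies in the zero set of a primitive
polynomial. This proves (i).

Now work over a field as in (ii). The non-empty $M$-stable open set $V'$ contains
$V^\circ$. For $r<n$, consider the tuples $(v,x_1,\dots,x_r)$ in which the $x_i$
are linearly independent points of $\Sigma\cap L_v$. They form an irreducible
variety: choose first the points $x_i\in\Sigma$, then a subspace $L$ through
them, and then $v$ with $L_v=L$. The part of this variety above $V^\circ$ has
finite fibres, so each of its $M$-orbits is dense, and there is at most one. Thus
$C_M(e)$ is transitive on the independent ordered $r$-tuples in $E_e$.

Taking $r=1$ shows that $C_M(e)$ is transitive on $E_e$. Moreover, $E_e$ contains
$n-1$ independent points. This is clear for $n=3$. For $n=4,5$ the finite set
$E_e$ is cut out by quadrics, so if it lay in a $\PP^{n-3}$, B\'ezout's theorem
would give $n\le2^{n-3}$, which is false. Taking $r=n-1$, we see that $C_M(e)$
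induces all permutations of these $n-1$ points. Therefore $A\to\Sym(E_e)$ is
onto, and it is bijective by (N3).
\end{proof}

\subsection{Polynomial properties in the non-abelian case} \label{s:nonabelian}

\begin{prop} \label{p:nonabelian}
Let $\lambda$ be in Table \ref{tab}. Then $s(\lambda,K)$ is polynomial on each of
the classes $q\equiv\pm1 \pmod 3$. Unless $\lambda$ is $E_8(b_6)$, the two
polynomials coincide.
\end{prop}

\begin{proof}
Choose $\ell\in\{2,3\}$, with $\ell=3$ for $E_8(b_6)$. Then $\ell$ is a bad prime,
and $V'$ has a non-empty fibre at every prime $p\ne\ell$.

Let $\tV\to V'$ be the $S_n$-torsor of orderings of the fibres of $E$, and let
$\tilde\pi\colon\tY\to\tV$ be the pull-back of $\pi$. Both $\tV$ and $\tY$ are
smooth over $R$, and they carry commuting actions of $S_n$ and $\tau$. In good or
zero characteristic, Lemma \ref{l:cover}(ii) identifies the preimage $\tV^\circ$
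of $V^\circ$ with $M/C_M(e)^\circ$. By \S\ref{s:Y}, the sheaf
$R^i\tilde\pi_*\Ql$ is therefore constant on the connected variety
$\tV_{\bar\QQ}$. Let $H^i$ be its space of sections. This is a representation of
$\Gal(\bar\QQ/\QQ)\times S_n\times\langle\tau\rangle$. Write
\[
H^i=\bigoplus_\chi \chi\otimes H^i_\chi ,
\]
where $\chi$ runs over the irreducible representations of $S_n$. These are all
defined over $\QQ$ and self-dual.

\smallskip
\emph{Step 1: reduction modulo $p$.}
Let $p\ne\ell$ be any prime, and let $R\psi$ be the nearby cycle functor at a
place of $\bar\QQ$ above $p$. It commutes with proper direct images, and on a
smooth scheme $R\psi\,\Ql=\Ql$ with trivial action of inertia
\cite[Exp.~XIII, \S2.1]{SGA7}. Since $\tY$ is smooth, $R\psi(R\tilde\pi_*\Ql)$ is
the complex $R\tilde\pi_*\Ql$ of the special fibre, with trivial action of
inertia. Since $\tV$ is smooth, $R\psi$ takes each geometrically constant sheaf
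$R^i\tilde\pi_*\Ql$ to the constant sheaf $\underline{H}^i$, placed in degree
zero. Taking cohomology sheaves, we obtain
\begin{equation} \label{e:special}
R^i\tilde\pi_*\Ql\cong\underline{H}^i\qquad\text{on }\tV_{\bar\FF_p},
\end{equation}
compatibly with $S_n$, $\tau$ and the decomposition group. As $\tV_{\bar\FF_p}$ is
non-empty, $H^i$ is unramified at $p$. We write $\Fr_p$ for the geometric
Frobenius element.

\smallskip
\emph{Step 2: for good $p$, the element $\Fr_p$ acts on $H^i_\chi\otimes H^i_\chi$
as the scalar $p^i$.}
Work with the split $\FF_p$-structure, and put $Z=Y\times_VY$. Let $g$ and
$u\dot w$ run through the standard coset representatives of two Schubert cells
of $\CB$. The fibre of $Z\to\CB\times\CB$ over $(gB_M,gu\dot wB_M)$ is
$gu(K\cap\dot wK)$. Hence $Z$ is paved by affine spaces defined over $\FF_p$,
indexed by $W_M\times W_M$. The classes of the closures of the $j$-dimensional
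cells form a basis of the dual of $H^{2j}_c(Z)$. So Frobenius acts on
$H^{2j}_c(Z)$ as $p^j$.

By Lang's theorem $\tV^\circ$ has an $\FF_p$-point; let $e$ be its image in
$V^\circ$. At this point \eqref{e:special} identifies $H^i$ with $H^i(Y_e)$,
compatibly with Frobenius, and the monodromy becomes the action of $S_n$. Since
$Z_e=Y_e\times Y_e$, the K\"unneth formula and Lemma \ref{l:weights} give a
Frobenius-equivariant injection
\[
\bigoplus_\chi H^i_\chi\otimes H^i_\chi=(H^i\otimes H^i)_{S_n}
\hookrightarrow H_c^{2i+2d}(Z)(d),\qquad d=\dim V.
\]
On the right Frobenius acts as $p^i$, as required.

\smallskip
\emph{Step 3: the Galois action.}
Let $\kappa$ be the $\ell$-adic cyclotomic character, so that
$\kappa(\Fr_p)=p^{-1}$, and suppose that $H^i_\chi\ne0$. By Step 2 and
Chebotarev's theorem, the Galois group acts on $H^i_\chi\otimes H^i_\chi$ through
$\kappa^{-i}$. An invertible operator whose tensor square is a scalar is itself
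a scalar. So the Galois group acts on $H^i_\chi$ through a character $\theta$ with
$\theta^2=\kappa^{-i}$. Evaluating at complex conjugation gives $1=(-1)^i$, so
$i=2j$ is even.

Now $\gamma_{\chi,j}=\theta\kappa^j$ has order at most $2$, and by Step 1 it is
unramified at all primes other than $\ell$. The only quadratic field in which no
prime but $3$ ramifies is $\QQ(\sqrt{-3})$. Those in which no prime but $2$
ramifies are $\QQ(\sqrt{-1})$ and $\QQ(\sqrt{\pm2})$. Thus $\gamma_{\chi,j}$ is a
Dirichlet character with values $\pm1$, modulo $3$ if $\ell=3$ and modulo $8$ if
$\ell=2$. By \eqref{e:special}, the morphism $F_q$ acts on $H^{2j}_\chi$ as
$\gamma_{\chi,j}(q)q^j$.

\smallskip
\emph{Step 4: the count.}
The variety $\tV^\circ$ over $\bar\FF_q$ is homogeneous under $M$ with connected
stabilizers. By Lang's theorem, for each $a\in S_n$ the fixed points of $aF$ on it
form exactly one $M^F$-orbit. Choose a fixed point, and let $e_a\in(V^\circ)^F$ be
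its image. Conversely, each lift of a given $e\in(V^\circ)^F$ is fixed by a unique
$aF$, and $a$ runs through one conjugacy class as the lift varies. So we may take
$\CR_\lambda=\{e_a\}$, with one $a$ from each conjugacy class of $S_n$.

On the fibre $Y_{e_a}$ of $\tilde\pi$ above the chosen point, $aF$ acts as $F$. The
trace formula, \eqref{e:special} and Step 3 now give
\[
s(\lambda,K)=\sum_{a}\sum_{j}\sum_{\chi}
\chi(a)\,\tr(\tau,H^{2j}_\chi)\,\gamma_{\chi,j}(q)\,q^j .
\]
The character values $\chi(a)$ are integers, and so are the traces of $\tau$,
because $\tau^2=1$. Neither depends on $q$.

The choice $\ell=3$ proves the first assertion. If $\lambda$ is not $E_8(b_6)$, we
may also choose $\ell=2$, and then $s(\lambda,K)$ is polynomial on the class
$q\equiv1\pmod 8$. This class contains infinitely many primes of each non-zero
residue modulo $3$, so the three polynomials are equal.
\end{proof}

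\section{Unipotent conjugacy in finite groups of Lie type} \label{S:main}

\subsection{A counting argument}

For $\lambda\in\Dyn^\tau$, let $W^\lambda$ be the set of $\tau$-fixed elements
$w\in W$ of minimal length in $W_Mw$. For $w\in W^\lambda$ choose an $F$-fixed
representative $\dot w$, and put
\[
K_w=V\cap\dot w\fu,\qquad
d(\lambda,w)=l(w)+\dim(\fg_{>2}\cap\dot w\fu)-\dim\fg_{>2}.
\]
Since $w^{-1}$ takes the positive roots of $M$ to positive roots, $K_w$ is a
subspace of the kind considered in \S\ref{s:Y}. The set $W^\lambda$, the roots of
$K_w$ and the integers $d(\lambda,w)$ are independent of $q$.

\begin{lem} \label{l:count}
For $G$ simple and adjoint,
\[
k(U^F,G^F)=|B^F:U^F|\sum_{\lambda\in\Dyn^\tau}\ \sum_{w\in W^\lambda}
q^{d(\lambda,w)}\,s(\lambda,K_w).
\]
\end{lem}

\begin{proof}
For $x\in\fg^F$ put
\[
\nu(x)=|\{g\in G^F\mid g^{-1}x\in\fu\}|=|C_G(x)^F|\cdot|G^Fx\cap\fu|.
\]
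Burnside's formula, (N1) and \S\ref{s:orbits}(a) give
\begin{equation} \label{e:burnside}
|U^F|\,k(U^F,G^F)=\sum_{x\in\fu^F}|C_G(x)^F|
=\sum_{\lambda\in\Dyn^\tau}\ \sum_{e\in\CR_\lambda}\nu(e).
\end{equation}
Let $e\in\CR_\lambda$. By \S\ref{s:orbits}(b), the function $\nu$ is constant on
$e+\fg_{>2}^F$. Summing it over this set yields
\[
q^{\dim\fg_{>2}}\,\nu(e)=\sum_{g\in G^F}|(e+\fg_{>2}^F)\cap g\fu| .
\]
By the Bruhat decomposition, each $g\in G^F$ is uniquely a product $ym\dot wu$.
Here $w\in W^\lambda$, $y\in N^F$ and $m\in M^F$, while $u$ lies in a subgroup of
$B^F$ of order $q^{l(w)}$. Now $y$ preserves $e+\fg_{>2}^F$ and $u$ preserves
$\fu$, so the term of $g$ is $|(m^{-1}e+\fg_{>2}^F)\cap\dot w\fu|$. The subspace
$\dot w\fu$ is graded. Hence this term is $q^{\dim(\fg_{>2}\cap\dot w\fu)}$ if
$m^{-1}e\in K_w$, and is zero otherwise.

The first alternative holds for $|B_M^F|\,|Y_{w,e}^F|$ elements $m$, where
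$Y_{w,e}$ is the variety $Y_e$ attached to $K_w$. As $|N^F|\,|B_M^F|=|B^F|$, we get
\[
\nu(e)=|B^F|\sum_{w\in W^\lambda}q^{d(\lambda,w)}\,|Y_{w,e}^F| .
\]
Substitute this in \eqref{e:burnside}.
\end{proof}

\subsection{The main theorem} \label{s:main}

We return to an arbitrary $\Delta$ as in \S\ref{s:setup}.

\begin{thm}[Goodwin--R\"ohrle] \label{thm:main}
Let $\Delta=(\Psi,\Pi,F_0,J)$ be such that $X/\ZZ\Phi$ is torsion free. Let $q$
range over the powers of the good primes for $\Phi$, and let $G$, $F$ and $U$ be
determined by $\Delta$ and $q$.
\begin{itemize}
\item[(i)] If $\Phi$ has no component of type $E_8$, there is $m(z)\in\ZZ[z]$ with
$k(U^F,G^F)=m(q)$ for all $q$.
\item[(ii)] If $\Phi$ has a component of type $E_8$, there are
$m^{1}(z),m^{-1}(z)\in\ZZ[z]$ with $k(U^F,G^F)=m^i(q)$ whenever
$q\equiv i\pmod 3$.
\end{itemize}
\end{thm}

\begin{proof}
First let $G$ be simple and adjoint; in type $E_8$, fix the residue of $q$ modulo
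$3$. The index $|B^F:U^F|$ is a fixed power of $q$ times
$|T^F|=\det(q-F_0^{-1})$. By Lemma \ref{l:count} and Propositions
\ref{p:abelian} and \ref{p:nonabelian}, we have $k(U^F,G^F)=m(q)$ for some
$m\in\ZZ[z,z^{-1}]$. The terms of negative degree in $m(q)$ add up to an integer
which tends to $0$ as $q$ grows. Their sum thus vanishes for infinitely many $q$,
and so $m\in\ZZ[z]$.

Next let $G$ be adjoint. It is the direct product of its simple factors, and
$k(U^F,G^F)$ is a product over the $F$-orbits of factors. An orbit of length $r$
containing $G_1$ contributes $k((U\cap G_1)^{F^r},G_1^{F^r})$. This is covered by
the first case, with $F_0^r$ and $q^r$ in place of $F_0$ and $q$. The residue of
$q^r$ modulo $3$ is determined by that of $q$.

In general, the centre $Z$ of $G$ is a torus with character group $X/\ZZ\Phi$, so
$|Z^F|$ is polynomial. Put $\bar G=G/Z$, and let $\bar U\cong U$ be the image of
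$U$. By Lang's theorem $\bar G^F=G^F/Z^F$. If $u$ is unipotent and $gug^{-1}=zu$
with $z\in Z$, then $z=1$ by uniqueness of the Jordan decomposition. Hence
$|C_G(u)^F|=|Z^F|\,|C_{\bar G}(uZ)^F|$ for $u\in U^F$, and Burnside's formula
gives $k(U^F,G^F)=|Z^F|\,k(\bar U^F,\bar G^F)$.
\end{proof}

\begin{exmp}
Let $G$ be adjoint of type $C_2$ and let $P=B$. All component groups are abelian.
By Proposition \ref{p:abelian}, the inner sums in Lemma \ref{l:count} for the
zero, minimal, subregular and regular orbits are
\[
(1+q)(1+q+q^2+q^3),\qquad (1+q)^2,\qquad 2(1+q)+2q,\qquad 1 .
\]
For odd $q$ it follows that
\[
k(U^F,G^F)=(q-1)^2(q^4+2q^3+3q^2+8q+5)=q^6+4q^3-8q^2-2q+5 .
\]
This agrees with the polynomial computed by M.~Geck and recorded in
\cite[\S4]{GR}.
\end{exmp}

\begin{rem}
The congruence in Theorem \ref{thm:main}(ii) has a single source in the proof. In
characteristic $3$ the cubes of binary linear forms lie on a line, so recipe (5)
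in Lemma \ref{l:cover} fails there, and the field $\QQ(\sqrt{-3})$ is not
excluded. The orbit concerned, $E_8(b_6)$, is the one for which Beynon and
Spaltenstein \cite{BS} found a sign congruent to $q$ modulo $3$.
\end{rem}

\end{document}
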